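# Sharp bounds for elementary symmetric polynomials of centered vectors and matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Niles-Weed proved $|e_k(z)|^2\le 24\binom nk$ for normalized zero-sum vectors, and $|e_k(A)|\le(8e^2)^k\binom nk$ for normalized matrices with zero row and column sums. We remove the exponential factor and determine the true order of both maxima. It is $\binom nk(1+V)^{-1/6}$, where $V=k(n-k)/n$, and we find the exact asymptotic constant. Once $k$ exceeds an absolute constant, the two maxima coincide, all extremal matrices have rank one, and both inequalities hold with the optimal constant $1$.

## 1. Introduction

Let $H=\{z\in\mathbb C^n:\sum_j z_j=0\}$, and let $e_k$ be the $k$-th elementary symmetric polynomial. Call $A\in\mathbb C^{n\times n}$ *centered* if all its row and column sums vanish. Following [HN2], put
$$e_k(A)=\frac1{k!}\sum_{|S|=|T|=k}\operatorname{per}A_{S,T}.$$
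For $2\le k\le n$ define
$$M_{n,k}=\max_{z\in H,\ \|z\|^2=n}\frac{|e_k(z)|^2}{\binom nk},\qquad N_{n,k}=\max_{A\text{ centered},\ \|A\|_F=n}\frac{|e_k(A)|}{\binom nk},\qquad V=\frac{k(n-k)}n .$$
Since $e_k(zz^\top)=e_k(z)^2$, we have $M_{n,k}\le N_{n,k}$. The AM–GM inequality and the $n$-th roots of unity give $M_{n,n}=1$.

### Previous results

Bounds on $M_{n,k}$ that are exponential in $k$ come from the methods of Gopalan–Yehudayoff [GY] and Tao [T]. Roos [R] proved $M_{n,k}=O(\sqrt{1+V})$, and Han and Niles-Weed [HN1] obtained the constant $10$ for real vectors. The best bounds we know of are the two main theorems of [HN2]:
$$M_{n,k}\le24,\qquad N_{n,k}\le(8e^2)^k .$$
That paper notes that the exponential factor would disappear if the norm of multilinear forms were multiplicative under tensor products, and that multiplicativity fails in general. Lavi [L, Lemma 3.1] has since bounded $e_k(A)$ in a different normalization, based on the operator norm.

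### New results

Let $\mathrm{Ai}$ be the Airy function, and define the Hermite polynomials by $e^{xw-w^2/2}=\sum_m \mathrm{He}_m(x)w^m/m!$. Put
$$\mathrm{Ai}_*=\max_{\mathbb R}|\mathrm{Ai}|,\qquad \gamma=\sqrt{2\pi}\,\mathrm{Ai}_*^2=0.719\ldots,\qquad \eta_m=\max_{x\in\mathbb R}\frac{\mathrm{He}_m(x)^2e^{-x^2/2}}{m!}.$$

**Theorem A.** There are absolute constants $c,C,k_0>0$ such that the following hold.

1. For all $2\le k\le n$,
$$c\,(1+V)^{-1/6}\le M_{n,k}\le N_{n,k}\le C\,(1+V)^{-1/6}.$$
2. If $n\ge k\ge k_0$ and $A$ is centered with $\|A\|_F=n$, then
$$|e_k(A)|\le M_{n,k}\binom nk\exp\Big(-\frac k4\Big(1-\frac{\|A\|_{\rm op}^2}{n^2}\Big)\Big).$$
Hence $N_{n,k}=M_{n,k}$, and every maximizing matrix has rank one.
3. As $V\to\infty$, both $M_{n,k}$ and $N_{n,k}$ equal $(\gamma+o(1))V^{-1/6}$.
4. For fixed $m\ge1$, both $M_{n,n-m}$ and $N_{n,n-m}$ tend to $\eta_m\in(0,1)$ as $n\to\infty$.
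5. If $n\ge k\ge k_0$, then $N_{n,k}=M_{n,k}\le1$, with value $1$ only when $k=n$.

We have not computed $c,C,k_0$, and we do not prove $M_{n,k}\le 1$ or $N_{n,k}\le1$ for the finitely many degrees $k<k_0$. The following explicit bounds improve both theorems of [HN2] in every degree.

**Theorem B.** For all $2\le k\le n$, we have $M_{n,k}\le4$ and $N_{n,k}\le2^{k+1}$.

The method also bounds permanents. Let $J$ be the all-ones matrix.

**Theorem C.** There is an absolute constant $C$ such that every centered $A$ with $\|A\|_{\rm op}<1$ satisfies
$$\frac{n^n}{n!}\,\big|\operatorname{per}(J/n+A)\big|\le\frac{\exp(C\|A\|_F^2)}{\det(\mathrm{Id}-A^*A)} .$$

Section 8 compares this with earlier bounds and applies it to permutation mixtures.

There are two main new ingredients. The first is an approximate differential equation for the integrand of the contour integral used in [HN1, HN2]. It captures the oscillation that the triangle inequality discards. The second is a Gaussian version of AM–GM whose cost is the squared Frobenius norm of the covariance rather than its trace.

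Below, $c$ and $C$ denote positive absolute constants that may change from line to line.

## 2. An approximate differential equation

Put $p=k/n$, $q=1-p$ and $w_{n,k}=\binom nkp^kq^{n-k}$, with $0^0=1$. Then $V=npq$ and $\frac12\min(k,n-k)\le V\le k$. In this section and the next, $k<n$. Stirling's formula gives
$$e^{-1/(12V)}\le\sqrt{2\pi V}\,w_{n,k}\le1. \tag{1}$$

Let $z\in H$ with $\|z\|^2=n$. Define
$$b_j(\theta)=\sqrt q+\sqrt p\,z_je^{i\theta},\qquad u_j=|b_j|^2-1,\qquad g(\theta)=e^{-ik\theta}\prod_jb_j,\qquad \mathcal I=\frac1{2\pi}\int_{-\pi}^{\pi}g .$$
Then $\sum_j u_j=0$ and $\mathcal I=p^{k/2}q^{(n-k)/2}e_k(z)$. Hence
$$M_{n,k}=\max_z|\mathcal I|^2/w_{n,k}. \tag{2}$$

After multiplying $z$ by a unimodular scalar, we may assume that $\sum z_j^2=\rho n$ with $\rho\in[0,1]$, and that $\operatorname{Re}\sum|z_j|^2z_j\le0$. Set
$$h(\theta)=\sqrt{pq}\,e^{-i\theta}\sum_ju_j(\theta)\bar z_j .$$
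Since $u_j=p(|z_j|^2-1)+\sqrt{pq}\,(z_je^{i\theta}+\bar z_je^{-i\theta})$, there are real constants $a\ge0$ and $a'$ such that
$$\begin{aligned}e^{i\theta}h(\theta)&=Ve^{i\theta}+\rho Ve^{-i\theta}+p\sqrt{pq}\sum_j|z_j|^2\bar z_j\\&=V(1+\rho)(\cos\theta-a)+iV\big((1-\rho)\sin\theta+a'\big).\end{aligned} \tag{3}$$

**Lemma 1.** For all $\theta$, we have $|g|\le1$ and $|g'-ihg|\le3$.

*Proof.* The first bound is AM–GM. For the second, note that $b_j'=i(b_j-\sqrt q)$ and $\sqrt q\sum\bar b_j=n-k$. Outside the finitely many zeros of $g$,
$$\frac{g'}g=i\sqrt q\sum_j\Big(\bar b_j-\frac1{b_j}\Big)=i\sqrt q\sum_j\Big(u_j\bar b_j-\frac{u_j^2}{b_j}\Big)=ih-i\sqrt q\sum_j\frac{u_j^2}{b_j}.$$
By continuity, $|g'-ihg|\le\sum_ju_j^2\prod_{l\ne j}|b_l|$ everywhere.

Let $D=\sum(|b_j|-1)^2=2\sum(1-|b_j|)$. From $t\le e^{t-1}$ we get $\prod_{l\ne j}|b_l|\le e^{-D/2}e^{1-|b_j|}$. Also $(1+t)^2e^{1-t}\le4$ for $t\ge0$. Therefore
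$$|g'-ihg|\le e^{-D/2}\sum_j(|b_j|-1)^2(|b_j|+1)^2e^{1-|b_j|}\le4De^{-D/2}\le8/e<3.\qquad\square$$

**Lemma 2.** If $|h|\ge\tau>0$ on an arc $U$ of the circle, then $|\int_Ug|\le C/\tau$. Consequently, with $E_\tau=\{\theta\in[-\pi,\pi]:|h(\theta)|<\tau\}$,
$$2\pi|\mathcal I|\le|E_\tau|+C/\tau. \tag{4}$$

*Proof.* By (3), $\operatorname{Re}h$, $\operatorname{Im}h$ and $|h|^2$ are trigonometric polynomials of degree at most $2$. So the real and imaginary parts of $1/h=\bar h/|h|^2$ are each either constant or take every value at most four times. The total variation of $1/h$ on $U$ is therefore at most $16/\tau$.

By Lemma 1, $|g-g'/(ih)|\le3/\tau$ on $U$. Integrating $g'/h$ by parts and using $|g|\le1$ gives $|\int_Ug|\le(2+16+6\pi)/\tau$. The complement of $E_\tau$ consists of at most four arcs, which gives (4). $\square$

## 3. The vector problem as $V\to\infty$

**Lemma 3.** Consider a sequence of triples $(n,k,z)$ with $V\to\infty$ and with finite limits
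$$(1+\rho)V^{2/3}(1-a)\to x,\quad V^{1/3}(1-\rho)\to\alpha,\quad V^{2/3}a'\to\beta,\quad g(0)\to g_0. \tag{5}$$
Then $V^{1/3}\mathcal I$ has a limit of modulus at most $\mathrm{Ai}_*$. If $\alpha=\beta=0$, the limit is $g_0\mathrm{Ai}(-x)$.

*Proof.* By (3), $V^{-1/3}h(sV^{-1/3})\to x-s^2+i(\alpha s+\beta)$ locally uniformly in $s$. In the variable $s$, the error term of Lemma 1 is at most $3V^{-1/3}$. Variation of constants shows that $g(sV^{-1/3})$ converges locally uniformly to
$$G(s)=g_0\,e^{i(xs-s^3/3)}\,e^{-\alpha s^2/2-\beta s}.$$
In particular $|G|\le1$ on $\mathbb R$.

On the arc $SV^{-1/3}\le|\theta|\le\pi$, we have
$$|h|\ge V(1-\cos\theta-|1-a|)\ge V^{1/3}\big(2S^2/\pi^2-O(1)\big).$$
For large $S$, Lemma 2 shows that this arc contributes $O(S^{-2})$ to $V^{1/3}\mathcal I$. Hence
$$V^{1/3}\mathcal I\to\lim_{S\to\infty}\frac1{2\pi}\int_{-S}^SG(s)\,ds .$$

We may assume $g_0\neq0$. If $\alpha=0$, then boundedness of $G$ forces $\beta=0$, and the limit is $g_0\mathrm{Ai}(-x)$.

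If $\alpha>0$, complete the square to write $G(s)=g_1e^{i(xs-s^3/3)}e^{-\alpha(s-s_0)^2/2}$. Here $|g_1|=|G(s_0)|\le1$. Let $\varphi$ be the $N(0,\alpha)$ density, so that the last factor equals $\int\varphi(y)e^{iy(s-s_0)}dy$. The Airy integral formula holds in the sense of tempered distributions. Thus the limit is
$$g_1\int\varphi(y)e^{-iys_0}\mathrm{Ai}(-x-y)\,dy,$$
which has modulus at most $\mathrm{Ai}_*$. $\square$

For lower bounds we use two-valued vectors, which also appear in the real case in [HN1]. For $0<l<n$, let $z^{(l)}$ have $l$ entries equal to $-\sqrt{(n-l)/l}$ and $n-l$ entries equal to $\sqrt{l/(n-l)}$. It lies in $H$, has squared norm $n$, and its entries satisfy
$$z_j^2=1-\sigma z_j,\qquad \sigma=\sigma(l)=\frac{n-2l}{\sqrt{l(n-l)}}. \tag{6}$$

**Proposition 4.** As $V\to\infty$, $M_{n,k}=(\gamma+o(1))V^{-1/6}$.

*Proof.* By (1) and (2), we must show that $V^{1/3}\max_z|\mathcal I|\to\mathrm{Ai}_*$.

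*Upper bound.* Suppose that $V\to\infty$ and $\liminf V^{1/3}|\mathcal I|>\mathrm{Ai}_*$ along some sequence. Take $\tau=LV^{1/3}$ with $L$ a large constant. Then (4) gives $|E_\tau|\ge cV^{-1/3}$. By (3), every $\theta\in E_\tau$ satisfies
$$|\cos\theta-a|<LV^{-2/3},\qquad|(1-\rho)\sin\theta+a'|<LV^{-2/3}. \tag{7}$$
In particular $V^{2/3}(1-a)>-L$.

Suppose $V^{2/3}(1-a)\to+\infty$ along a subsequence. Since $a\ge0$, we eventually have $\sin^2\theta\ge(1-a)/4$ on $E_\tau$. Then
$$|E_\tau|\le8LV^{-2/3}(1-a)^{-1/2}=o(V^{-1/3}),$$
a contradiction. So $1-a=O(V^{-2/3})$, and $\theta=O(V^{-1/3})$ on $E_\tau$.

It follows that $E_\tau$ contains two points whose sines differ by at least $cV^{-1/3}$. Applying the second inequality in (7) at both points gives $1-\rho=O(V^{-1/3})$, and then $a'=O(V^{-2/3})$. Thus (5) holds along a subsequence, contradicting Lemma 3.

*Lower bound.* For $z=z^{(l)}$ we have $\rho=1$, $a'=0$ and $u_j(0)=(2\sqrt{pq}-p\sigma)z_j$. Hence
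$$h(0)=2V(1-a)=2V-np\sqrt{pq}\,\sigma(l),\qquad\|u(0)\|^2=h(0)^2/V .$$
As a function of real $l$, $h(0)$ vanishes at $l_*=n(1-\sqrt q)/2$. Since $\sigma'(l)=-\frac12n^2(l(n-l))^{-3/2}$ and $l_*(n-l_*)=n^2p/4$, its derivative is
$$4\sqrt q\,\Big(\frac{l_*(n-l_*)}{l(n-l)}\Big)^{3/2}.$$

Choose $x$ with $|\mathrm{Ai}(-x)|=\mathrm{Ai}_*$, and take $l=\lfloor l_*+xV^{1/3}/(4\sqrt q)\rfloor$. We have $n-l_*\ge l_*\ge k/4$ and $k\sqrt q\ge V$, so $l-l_*=o(l_*)$. The mean value theorem gives $h(0)=(x+o(1))V^{1/3}$.

It follows that $\|u(0)\|\to0$. Since $\sum u_j=0$, this gives $|g(0)|^2=\prod(1+u_j(0))\to1$. Lemma 3, applied along subsequences on which $g(0)$ converges, yields $V^{1/3}|\mathcal I|\to\mathrm{Ai}_*$. $\square$

## 4. The vector problem for bounded $n-k$

**Lemma 5.** Suppose $F(w)=F(0)e^{aw+bw^2/2}$, with $a,b\in\mathbb C$, satisfies $|F(w)|\le e^{|w|^2/2}$ on $\mathbb C$. Then $|F^{(m)}(0)|^2\le m!\,\eta_m$.

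*Proof.* We may assume $F(0)\ne0$, so $|b|\le1$.

If $|b|=1$, rotate $w$ so that $b=-1$. The bound on the imaginary axis forces $a\in\mathbb R$, and the bound at $w=a/2$ gives $|F(0)|\le e^{-a^2/4}$. Since $F^{(m)}(0)=F(0)\mathrm{He}_m(a)$, the claim follows.

If $|b|<1$, then $|F(w)|e^{-|w|^2/2}$ attains its maximum at some $w_0$, where $F'/F=\bar w_0$. So $F$ is a constant of modulus at most $1$ times
$$F_b(w)=\exp\big(\tfrac12|w_0|^2+\bar w_0(w-w_0)+\tfrac12b(w-w_0)^2\big).$$
Keep $w_0$ fixed and vary $b$. For every $|b|\le1$,
$$\log|F_b(w)|-\tfrac12|w|^2=\tfrac12\operatorname{Re}\big(b(w-w_0)^2\big)-\tfrac12|w-w_0|^2\le0 .$$
As $F_b^{(m)}(0)$ is entire in $b$, the maximum principle reduces the claim to the case $|b|=1$. $\square$

**Proposition 6.** For fixed $m\ge1$, $M_{n,n-m}\to\eta_m$ as $n\to\infty$.

*Proof.* For $z\in H$ with $\|z\|^2=n$, let $F_n(w)=\prod_j(z_j+w/\sqrt n)$. By AM–GM, $|F_n(w)|\le e^{|w|^2/2}$. Also
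$$|e_{n-m}(z)|^2\Big/\binom nm=(1+o(1))\,|F_n^{(m)}(0)|^2/m!\,.$$
By Montel's theorem, for the upper bound it suffices to consider a locally uniform subsequential limit $F\not\equiv0$.

AM–GM applied to $n-1$ factors gives $|F_n(w)|\le O_w(1)\,|z_j+w/\sqrt n|$ for each $j$. So $\min_j|z_j|$ is eventually bounded away from $0$, and the zeros of $F_n$ tend to infinity. By Hurwitz's theorem, $F$ has no zeros. It has order at most $2$, so it is the exponential of a polynomial of degree at most $2$. Lemma 5 gives the upper bound.

For the lower bound, fix $x\in\mathbb R$ and take $z=z^{(l)}$ with $l=\lfloor n/2-x\sqrt n/4\rfloor$. Then $\sqrt n\,\sigma\to x$ and $|z_j|\to1$ uniformly. By (6), $1/z_j=z_j+\sigma$. Expanding logarithms to second order gives
$$\prod_j z_j^2=\prod_j(1-\sigma z_j)\to e^{-x^2/2},\qquad\frac{F_n(w)}{F_n(0)}=\prod_j\Big(1+\frac{w(z_j+\sigma)}{\sqrt n}\Big)\to e^{xw-w^2/2}$$
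locally uniformly. Now optimize over $x$. $\square$

The bound $\eta_m\le1$ is Indritz's inequality [I]. We need it to be strict, so we include the classical argument, which goes back to Szász [S].

**Lemma 7.** $\eta_m<1$ for $m\ge1$.

*Proof.* Let $\phi_m=\mathrm{He}_m\,e^{-x^2/4}/\sqrt{m!}$ and $\kappa=m-x^2/4$. The Hermite recurrences give
$$\phi_m'=\sqrt m\,\phi_{m-1}-\tfrac x2\phi_m,\qquad\sqrt m\,\phi_{m-1}'=\tfrac x2\phi_m'-\kappa\phi_m,\qquad\phi_m''=-(\kappa+\tfrac12)\phi_m .$$
Where $\kappa>0$, these imply
$$f:=\phi_m^2+\frac{\phi_m'^2}{\kappa}=\phi_{m-1}^2+\frac{\phi_{m-1}'^2}{\kappa},\qquad f'=\frac{\sqrt m\,\phi_m'\phi_{m-1}'}{\kappa^2}.$$

For $x\ge2\sqrt m$, the ratios $r_j=\mathrm{He}_j/\mathrm{He}_{j-1}$ satisfy $r_1=x$ and $r_{j+1}=x-j/r_j$. By induction $r_m>x/2$, so $\phi_m'/\phi_m=m/r_m-x/2<0$. Hence $\phi_m^2$ is maximized at some $x_0\in[0,2\sqrt m)$.

If $x_0=0$, then $m$ is even and $\eta_m=2^{-m}\binom m{m/2}<1$.

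Otherwise, change the signs of both functions if necessary so that $\phi_m(x_0)>0$. Let $x_2$ be the last zero of $\phi_m\phi_m'$ in $[0,x_0)$, which exists by parity. Strict concavity gives $\phi_m'>0$ on $[x_2,x_0)$, so $\phi_m(x_2)=0$. Thus $\phi_{m-1}'(x_2)\ge0>\phi_{m-1}'(x_0)$.

Let $x_1$ be the last zero of $\phi_{m-1}'$ in $[x_2,x_0)$. Then $f'<0$ on $(x_1,x_0)$, so $\eta_m=f(x_0)<f(x_1)\le\eta_{m-1}$. Induction from $\eta_0=1$ finishes the proof. $\square$

**Corollary 8.** For all $2\le k\le n$, $M_{n,k}\ge c(1+V)^{-1/6}$. If $k$ exceeds an absolute constant and $k<n$, then $M_{n,k}<1$.

*Proof.* By Proposition 4, both claims hold when $V$ is at least some absolute constant $V_0$.

If $V<V_0$ and $k\ge2V_0$, then $n-k<2V_0$. In this range, for large $k$, both claims follow from Proposition 6, Lemma 7 and $M_{n,n}=1$.

For bounded $k$, take the $k$-th roots of unity multiplied by $\sqrt{n/k}$ and pad with zeros. This gives $M_{n,k}\ge(n/k)^k/\binom nk\ge e^{-k}$. $\square$

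## 5. A Gaussian AM–GM inequality

We use the Maurey–Pisier inequality [P, Theorem 2.2]. Let $\xi,\xi'$ be independent standard real Gaussian vectors. If $F$ is a smooth vector-valued map with polynomially bounded derivative and $\Theta$ is convex, then
$$\mathbb E\,\Theta\big(F(\xi)-\mathbb EF(\xi)\big)\le\mathbb E\,\Theta\big(\tfrac\pi2DF(\xi)\,\xi'\big).$$

It has a standard second-order consequence. If $f$ is smooth and real-valued with $\|\nabla^2f\|_{\rm op}\le1/5$ everywhere, then
$$\log\mathbb Ee^{f}\le\mathbb Ef+3\|\mathbb E\nabla f\|^2+13\sup\|\nabla^2f\|_F^2. \tag{8}$$
Indeed, applying the inequality to $f$ gives
$$\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{\frac{\pi^2}8\|\nabla f\|^2}\le e^{\frac{\pi^2}4\|\mathbb E\nabla f\|^2}\,\mathbb Ee^{\frac{\pi^2}4\|\nabla f-\mathbb E\nabla f\|^2}.$$
Applying it to $\nabla f$ bounds the last expectation by
$$\mathbb Ee^{\frac{\pi^4}{16}\|\nabla^2f(\xi)\xi'\|^2}=\mathbb E\det\big(\mathrm{Id}-\tfrac{\pi^4}8(\nabla^2f)^2\big)^{-1/2}.$$
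Now (8) follows from $(1-t)^{-1/2}\le e^t$ on $[0,\frac12]$.

Write $\mathcal{CN}(\Sigma)$ for the circularly symmetric complex Gaussian law with $\mathbb Eyy^*=\Sigma$.

**Lemma 9.** There are absolute constants $\delta\in(0,1)$ and $K$ with the following property. Let $b\in\mathbb C^n$ with $\|b\|^2=n$, and let $y\sim\mathcal{CN}(\Sigma)$ with $\Sigma b=0$ and $\|\Sigma\|_{\rm op}\le\delta$. Then
$$\mathbb E\prod_j|b_j+y_j|^2\le\exp\big(K\|\Sigma\|_F^2\big).$$

*Proof.* Let $\Psi(\zeta)=|\zeta|^2-1-\log|\zeta|^2\in[0,\infty]$ on $\mathbb C=\mathbb R^2$. Fix a smooth nondecreasing function $\chi$ with $\chi(t)=t$ on $[0,1]$, $\chi(t)\le t$ everywhere, and $\chi$ constant on $[2,\infty]$.

The function $\Phi=\chi\circ\Psi$ is smooth and nonnegative, and it is constant near $0$ and near $\infty$. So each of its derivatives is bounded. Moreover,
$$|\nabla\Phi|^2\le C\Phi,\qquad|1-\tfrac14\Delta\Phi|\le C\Phi. \tag{9}$$
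The first bound holds for every nonnegative function with bounded Hessian. The second holds because $\Delta\Phi=4$ where $\Psi<1$, while $\Phi\ge1$ elsewhere.

Since $y\perp b$ almost surely, $\sum_j(|b_j+y_j|^2-1)=\|y\|^2$. Using $\Phi\le\Psi$, we obtain
$$\prod_j|b_j+y_j|^2\le e^f,\qquad f:=\|y\|^2-\sum_j\Phi(b_j+y_j).$$

Write $y=Q\xi$, where $\xi$ is standard Gaussian in $\mathbb R^{2n}$ and $Q$ is the real symmetric matrix representing $(\Sigma/2)^{1/2}$. Regard $f$ as a function of $\xi$. Then $\nabla^2f=QDQ$ with $D$ symmetric and $\|D\|_{\rm op}\le C$. Since $\|QDQ\|_F^2=\operatorname{tr}(Q^2DQ^2D)\le\|Q^2D\|_F^2$, we have
$$\|\nabla^2f\|_{\rm op}\le C\delta,\qquad\|\nabla^2f\|_F\le C\|\Sigma\|_F .$$

Let $v_j=\Sigma_{jj}\le\delta$ and $W=\sum_j\Phi(b_j)$. Taylor's formula and the vanishing of odd moments give
$$\mathbb E\Phi(b_j+y_j)=\Phi(b_j)+\tfrac14v_j\Delta\Phi(b_j)+O(v_j^2),\qquad\mathbb E\nabla\Phi(b_j+y_j)=\nabla\Phi(b_j)+O(v_j).$$
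By (9) and $\sum v_j^2\le\|\Sigma\|_F^2$, it follows that
$$\mathbb Ef\le-(1-C\delta)W+C\|\Sigma\|_F^2,\qquad\|\mathbb E\nabla f\|^2\le C\delta\,\big(W+\|\Sigma\|_F^2\big).$$
For small $\delta$, (8) applies and the total coefficient of $W$ is negative. Since $W\ge0$, the lemma follows. $\square$

Write $e_k(x+y)=\sum_{d=0}^kP_d(x,y)$, where $P_d$ is homogeneous of degree $k-d$ in $x$ and of degree $d$ in $y$. Let $\mathsf h_l$ be the complete homogeneous symmetric polynomial of degree $l$, and put
$$R=k^{-k}q^{-(n-k)} .$$

**Lemma 10.** Let $x\sim\mathcal{CN}(\Sigma_1)$ and $y\sim\mathcal{CN}(\Sigma_2)$ be independent, with $\Sigma_1\ne0$ and $\Sigma_1\Sigma_2=0$. If $k<n$, assume also that both ranges lie in $H$. Let $\lambda$ be the list of nonzero eigenvalues of $\Sigma_1$, and let $T_d=\mathbb E|P_d(x,y)|^2/k!$.

Then $\mathbb E|e_k(x+y)|^2/k!=\sum_dT_d$. Moreover, for every $t>0$ with $t\|\Sigma_2\|_{\rm op}\le\delta$,
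$$T_d\le R\,\mathsf h_{k-d}(\lambda)\,(e/t)^d\exp\big(Kt^2\|\Sigma_2\|_F^2\big). \tag{10}$$

*Proof.* The law of $y$ is invariant under $y\mapsto e^{i\psi}y$, so the $P_d(x,y)$ are orthogonal. This gives the first claim.

Let $u$ be a unit vector in the range of $\Sigma_1$. Apply Lemma 9 to $b=\sqrt q\,\mathbf 1+\sqrt k\,e^{i\theta}u$ and the Gaussian vector $\sqrt t\,e^{i\psi}y$. In the product $\prod_j(b_j+\sqrt t\,e^{i\psi}y_j)$, the coefficient of $e^{i(k-d)\theta+id\psi}$ is
$$q^{(n-k)/2}k^{(k-d)/2}t^{d/2}P_d(u,y).$$
Averaging over $\theta,\psi$ and using Bessel's inequality gives
$$\mathbb E|P_d(u,y)|^2\le R\,(k/t)^d\exp\big(Kt^2\|\Sigma_2\|_F^2\big).$$
Now take $u=x/\|x\|$. Then (10) follows from homogeneity, the identity $\mathbb E\|x\|^{2l}=l!\,\mathsf h_l(\lambda)$, and the bound $k!/(k-d)!\ge(k/e)^d$. $\square$

## 6. Rank-one matrices are extremal

This section proves Theorem A(2).

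**Reduction to a Gaussian moment.** We use the Gaussian representation of permanents, as in [HN1, HN2]. Let $A=\sum_rs_ru_rv_r^*$ be a singular value decomposition of an arbitrary matrix, with $s_r>0$. Let $\zeta_r$ be independent standard complex Gaussians, and put
$$X=\sum_r\sqrt{s_r}\,\zeta_ru_r,\qquad Y=\sum_r\sqrt{s_r}\,\zeta_rv_r .$$
Then $\mathbb EXY^*=A$, and Wick's formula gives $k!\,e_k(A)=\mathbb E\,e_k(X)\overline{e_k(Y)}$. By Cauchy–Schwarz, for $Z=X$ or for $Z=Y$,
$$|e_k(A)|\le\mathbb E|e_k(Z)|^2/k!\,. \tag{11}$$
The nonzero eigenvalues of the covariance $\Sigma$ of $Z$ are the $s_r$. If $A$ is centered, the range of $\Sigma$ lies in $H$.

Now let $A$ be centered, and rescale so that $\|A\|_F=1$. Put
$$s=\|A\|_{\rm op},\qquad\varepsilon=\sqrt{1-s^2},\qquad\nu=\max_{u\in H,\ \|u\|=1}|e_k(u)|^2=n^{-k}\binom nkM_{n,k}.$$
We must show that $|e_k(A)|\le\nu e^{-k\varepsilon^2/4}$ for large $k$. The case $\varepsilon=0$ follows from $e_k(uv^\top)=e_k(u)e_k(v)$.

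We have $\nu/R=w_{n,k}M_{n,k}$. By (1) and Corollary 8, this is at least $c(1+V)^{-2/3}$; for $k=n$ it equals $1$. Hence
$$R\le Ck^{2/3}\nu. \tag{12}$$
Fix an absolute $\varepsilon_0>0$ so small that $\varepsilon\le\varepsilon_0$ implies $\varepsilon/s\le\min\big(1/20,\ \delta/(2e)\big)$.

**Case 1: $0<\varepsilon\le\varepsilon_0$.** Write $\Sigma=s\,uu^*+\Sigma_2$, where $u$ is a top unit eigenvector. Then $\|\Sigma_2\|_{\rm op}\le\|\Sigma_2\|_F=\varepsilon$. Lemma 10 with $t=\delta/\varepsilon$ gives
$$\sum_{d\ge2}T_d\le e^KRs^k\sum_{d\ge2}\Big(\frac{e\varepsilon}{\delta s}\Big)^d\le Ck^{2/3}\varepsilon^2\,\nu s^k. \tag{13}$$

For $d=0,1$ we use the definition of $\nu$. Choose a unit vector $v\in H\cap u^\perp$ maximizing $|P_1(u,v)|$, and let
$$\phi(\zeta)=\nu^{-1/2}e_k\big(u+\zeta v/\sqrt k\big)=\sum_d a_d\zeta^d .$$
Then $T_0=\nu s^k|a_0|^2$, and
$$T_1=\frac{s^{k-1}}k\,\mathbb E|P_1(u,y)|^2\le\frac{s^{k-1}\varepsilon}k\,|P_1(u,v)|^2=\nu s^{k-1}\varepsilon|a_1|^2 .$$

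Since $|\phi(\zeta)|\le(1+|\zeta|^2/k)^{k/2}\le e^{|\zeta|^2/2}$, we have $|a_0|\le1$ and $|a_d|\le\sqrt e$ for all $d$. For $0\le r\le\frac12$, choose $\zeta$ of modulus $r$ so that $a_0$ and $a_1\zeta$ have the same argument. This gives
$$|a_0|+|a_1|r\le e^{r^2/2}+2\sqrt e\,r^2\le1+5r^2 .$$
Taking $r=|a_1|/10$ yields $|a_1|^2\le20(1-|a_0|)\le20(1-|a_0|^2)$. As $\varepsilon/s\le1/20$, we conclude that $T_0+T_1\le\nu s^k$.

Together with (11) and (13), this gives
$$|e_k(A)|\le\nu s^k\big(1+Ck^{2/3}\varepsilon^2\big)\le\nu\exp\big(-(k/2-Ck^{2/3})\varepsilon^2\big).$$
This is at most $\nu e^{-k\varepsilon^2/4}$ once $k$ exceeds an absolute constant.

**Case 2: $\varepsilon>\varepsilon_0$.** Let $\Sigma_1$ be the part of the spectral decomposition of $\Sigma$ consisting of one top eigenvalue and all other eigenvalues larger than $\delta/(2e)$. Let $\Sigma_2=\Sigma-\Sigma_1$.

Since $\|\Sigma\|_F=1$, the rank of $\Sigma_1$ is at most the absolute constant $r_0=1+(2e/\delta)^2$. So $\mathsf h_l(\lambda)\le(k+1)^{r_0}s^l$ for $l\le k$. Lemma 10 with $t=2e$, together with (12), gives
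$$|e_k(A)|\le CR\,(k+1)^{r_0}\sum_{d=0}^ks^{k-d}2^{-d}\le C\nu\,(k+1)^{r_0+2}e^{-k\varepsilon^2/2}.$$
Here we used $\max(s,\frac12)\le e^{-\varepsilon^2/2}$. Since $\varepsilon>\varepsilon_0$, the right side is at most $\nu e^{-k\varepsilon^2/4}$ once $k$ exceeds an absolute constant. $\square$

## 7. Explicit bounds and completion of Theorem A

**Proof that $M_{n,k}\le4$.** We may assume $k<n$, so $V\ge\frac12$. If $V\le1$, then (1), (2) and $|\mathcal I|\le1$ give $M_{n,k}\le\sqrt{2\pi}\,e^{1/6}<3$.

Let $V\ge1$. Use the notation of Section 2, and put $s=\|u(\theta)\|$. The function
$$\frac{x-\log(1+x)}{x^2}=\int_0^1\frac{t\,dt}{1+tx}$$
decreases on $(-1,\infty)$. Since $u_j\le s$ and $\sum u_j=0$, it follows that
$$|g|^2=\prod_j(1+u_j)\le(1+s)e^{-s}\le\tfrac52e^{-3/5}e^{-3s/5}.$$
The last step is $t\le e^{t-1}$ with $t=\frac25(1+s)$.

Next, $\|\operatorname{Re}z\|^2=n(1+\rho)/2$. Taking real parts in (3) and applying Cauchy–Schwarz gives $s\ge\sqrt{2V}\,|\cos\theta-a|$.

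For $0\le\theta_1\le\theta_2\le\pi$ we have $\cos\theta_1-\cos\theta_2\ge1-\cos(\theta_2-\theta_1)$. So for uniform $\theta$, the variable $|\cos\theta-a|$ stochastically dominates $(1-\cos\theta)/2$. With $t=0.15\sqrt{2V}$ and $I_0$ the modified Bessel function, we obtain
$$|\mathcal I|^2\le\tfrac52e^{-3/5}\Big(\frac1{2\pi}\int_{-\pi}^\pi e^{-t(1-\cos\theta)}d\theta\Big)^2=\tfrac52e^{-3/5}\big(e^{-t}I_0(t)\big)^2 .$$
It is known that $\max_{t>0}\sqrt t\,e^{-t}I_0(t)=0.4688\ldots<\sqrt{0.22}$; see [BCV]. Hence $|\mathcal I|^2\le2.02/\sqrt{2V}$. By (1) and (2), $M_{n,k}\le2.02\sqrt\pi\,e^{1/12}<4$. $\square$

**Proof that $N_{n,k}\le2^{k+1}$.** Let $A$ be centered with $\|A\|_F=1$ and rows $A_1,\dots,A_n\in H$. Let $\Gamma$ be the symmetric $k$-linear form on $H$ with $\Gamma(x,\dots,x)=e_k(x)$.

Banach's theorem [B], also used in [R, HN1], states that a symmetric multilinear form on a Hilbert space has the same norm as its associated polynomial. Thus $\|\Gamma\|=\sqrt\nu$.

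Define a linear functional on homogeneous polynomials of degree $k$ in $t_1,\dots,t_n$ by
$$\Lambda(t_{j_1}\cdots t_{j_k})=\Gamma(A_{j_1},\dots,A_{j_k}).$$
Then $e_k(A)=\Lambda(e_k(t))$. Since $\sum A_j=0$, the functional $\Lambda$ annihilates multiples of $\sum t_j$. We may therefore replace $e_k(t)$ by the degree-$k$ part of $\prod_j(1+t_j)e^{-t_j}$.

Taking absolute values of the coefficients of $(1+t)e^{-t}$ gives $\omega(t)=2+(t-1)e^t$. For $t\ge0$,
$$\omega'(t)=te^t\le te^{1/2.88}e^{0.72t^2}\le1.44\,te^{0.72t^2},$$
so $\omega(t)\le e^{0.72t^2}$. With $\tau^2=k/1.44$, it follows that
$$|e_k(A)|\le\sqrt\nu\,\tau^{-k}\prod_j\omega(\tau\|A_j\|)\le\sqrt\nu\,\Big(\frac{1.44\,e}k\Big)^{k/2}\le2^k\sqrt{\nu\,k^{-k}} .$$
Since $k^{-k}\le n^{-k}\binom nk$, we conclude that $N_{n,k}\le2^k\sqrt{M_{n,k}}\le2^{k+1}$. This proves Theorem B. $\square$

**Proof of Theorem A.** Part 2 was proved in Section 6. Given part 2 and $V\le k$, parts 3, 4 and 5 follow from Proposition 4, Proposition 6, Lemma 7 and Corollary 8, after enlarging $k_0$.

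The lower bound in part 1 is in Corollary 8. The upper bound for $k\ge k_0$ follows from part 2, Proposition 4 and $M_{n,k}\le4$. For $k<k_0$, it follows from $N_{n,k}\le2^{k+1}$ and $V\le k$. $\square$

## 8. Permanents and permutation mixtures

**Proof of Theorem C.** Expanding the permanent and using $e_1(A)=0$ gives
$$\frac{n^n}{n!}\operatorname{per}(J/n+A)=1+\sum_{k=2}^n\frac{n^k}{\binom nk}\,e_k(A).$$
By Theorem A(1), the $k$-th term has modulus at most $C\|A\|_F^k$. This proves the claim when $\|A\|_F\le\frac12$.

Now let $\|A\|_F>\frac12$. The nonzero singular values of $J/n+A$ are $1$ and the nonzero singular values $s_r$ of $A$. Apply (11) to $J/n+A$ with $k=n$, so that $R=n^{-n}$.

Use Lemma 10 with $t=2e$, placing the eigenvalues larger than $\delta'=\delta/(2e)$ in $\Sigma_1$. One of these eigenvalues is $1$, so $\mathsf h_l(\lambda)\le\prod_{s_r>\delta'}(1-s_r)^{-1}$ for every $l$. Summing (10) over $d$ gives
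$$\frac{n^n}{n!}\,|\operatorname{per}(J/n+A)|\le2\,e^{4e^2K\|A\|_F^2}\prod_{s_r>\delta'}\frac{1+s_r}{1-s_r^2}.$$
Finally, $2\le e^{4\|A\|_F^2}$, and $1+s_r\le e^{s_r^2/\delta'}$ for $s_r>\delta'$. $\square$

**Comparison with earlier bounds.** For positive semidefinite doubly stochastic $J/n+A$, [HN1] gives the bound $\det(\mathrm{Id}-A)^{-1}$. Its logarithm is linear in the small eigenvalues. The Frobenius-norm bound of [HN2] is quadratic, but it is dimension-free only when $\|A\|_F<1/(8e^2)$. Theorem C is quadratic with no such restriction and needs no positivity.

For doubly stochastic matrices with entries $O(1/n)$ and $\|A\|_{\rm op}$ bounded away from $1$, the left side of Theorem C is asymptotic to $\det(\mathrm{Id}-A^*A)^{-1/2}$. This is due to McCullagh [M]; see also [DW, Section 3]. So the logarithm of our bound has the right order on that class.

**Application.** Let $P_1,\dots,P_n$ be probability measures. Let $\mathbb P_{n,k}$ be the $k$-dimensional marginal of $\mathbb E_\pi\bigotimes_jP_{\pi(j)}$, where $\pi$ is a uniform permutation. Put $\bar P=\frac1n\sum_jP_j$ and $\mathbb Q_{n,k}=\bar P^{\otimes k}$.

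Let $1,\lambda_2,\dots,\lambda_n$ be the eigenvalues of the overlap matrix $O_{jl}=\frac1n\int dP_j\,dP_l/d\bar P$. It is shown in [HN2, Section 2.5] that
$$1+\chi^2(\mathbb P_{n,k}\|\mathbb Q_{n,k})\le\frac{n^n}{n!}\operatorname{per}\Big(\frac Jn+\frac kn\Big(O-\frac Jn\Big)\Big).$$
Theorem C therefore gives, for every $1\le k\le n$,
$$\log\big(1+\chi^2(\mathbb P_{n,k}\|\mathbb Q_{n,k})\big)\le C\sum_{j=2}^n\log\frac1{1-(k\lambda_j/n)^2}.$$
This recovers the finite de Finetti theorem of [HN2] and extends it to all $k$.
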